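# Alternating 2-cocycles on Fourier algebras: a short proof via SO(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi proved that the Fourier algebras of $\mathrm{SU}(n)$, $\mathrm{SL}(n,\mathbb R)$ and $\mathrm{Isom}(\mathbb R^n)$ carry non-zero alternating $2$-cocycles when $n\geq4$. We deduce all three cases from one estimate on $\mathrm{SO}(4)$, proved using Schur orthogonality, the Clebsch–Gordan rule and the pigeonhole principle. No operator space theory is needed. By a separate argument, based on the arithmetic–geometric mean inequality, we recover Choi's general theorem on products of groups.

## 1. Introduction

### 1.1. Background and the main theorem

Functions in the Fourier algebra $\mathrm A(G)$ of a Lie group need not be differentiable, but averages of their derivatives can be controlled by the Fourier norm. Johnson [J1] discovered this for $\mathrm{SO}(3)$, obtaining a non-zero bounded derivation $\mathrm A(G)\to\mathrm A(G)^*$. Non-compact groups were treated later by Choi and Ghandehari [CG1], by Lee, Ludwig, Samei and Spronk [LLSS], and by Losert [L].

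The analogues of derivations in higher degree are the alternating cocycles studied in [J2]. The first examples on Fourier algebras are due to Choi [C1, C2]. Our purpose is to give a short proof of his main result.

**Theorem 1.1** ([C2, Theorem 1.1]). *For every $n\geq4$ and every $G\in\{\mathrm{SU}(n),\ \mathrm{SL}(n,\mathbb R),\ \mathrm{Isom}(\mathbb R^n)\}$, there exists a non-zero, bounded, alternating $2$-cocycle $\mathrm A(G)\times\mathrm A(G)\to\mathrm A(G)^*$.*

Choi derives this from a general theorem about co-completely bounded (co-cb) derivations, whose definition is recalled in Section 4. Our proof of Theorem 1.1 does not use that theorem, but we give it a short proof too.

**Theorem 1.2** ([C2, Theorem 5.7]). *Suppose $H$ and $L$ are locally compact groups with non-zero co-cb derivations $D_H:\mathrm A(H)\to\mathrm A(H)^*$ and $D_L:\mathrm A(L)\to\mathrm A(L)^*$. Then*
$$F(a_1\otimes b_1,a_2\otimes b_2)=[a_2\cdot D_H(a_1)]\otimes[b_1\cdot D_L(b_2)]-[a_1\cdot D_H(a_2)]\otimes[b_2\cdot D_L(b_1)]$$
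*determines a non-zero, bounded, alternating $2$-cocycle on $\mathrm A(H\times L)$. Such a cocycle therefore exists on $\mathrm A(G)$ whenever $H\times L$ is isomorphic to a closed subgroup of the locally compact group $G$.*

### 1.2. An overview of the argument

The proof of Theorem 1.1 in [C2] has three parts:

- an operator space construction that combines two co-cb derivations;
- a "twisted inclusion" of tensor products, proved using Haagerup norms and interpolation of Schatten classes;
- estimates from [LLSS], which supply co-cb derivations for $\mathrm{SU}(2)$, the $ax+b$ group and the motion group of the plane.

We need none of these. Every group in Theorem 1.1 contains $\mathrm{SO}(4)$, so it is enough to treat that one compact group. Its double cover is $\mathrm{SU}(2)\times\mathrm{SU}(2)$, and we must bound
$$\int f_0\,(\partial_Xf_1)(\partial_Yf_2),$$
where $X$ and $Y$ point along the two factors.

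Suppose $f_i$ is a coefficient of an irreducible representation whose two tensor factors have dimensions $p_i$ and $q_i$. The derivatives cost at most $(\max p_i)(\max q_i)$. Schur orthogonality gains a factor $1/(p_kq_k)$, and we are free to choose $k$. Unless the integral vanishes, two of the three $p_i$ are at least half their maximum, and likewise for the $q_i$. Some index is therefore large in both senses, and for that index the gain pays for both derivatives.

The cocycle itself is Choi's, formed from two copies of Johnson's derivation. Paying for one derivative by Schur orthogonality is Johnson's method, as presented in [CG1, §3]. That the two largest of three interacting frequencies are comparable is a familiar principle of Littlewood–Paley theory. What we add is the reduction to $\mathrm{SO}(4)$ and the choice of a single index for both derivatives.

### 1.3. Structure of the paper

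Section 2 states the classical facts we use, and Section 3 contains the whole proof of Theorem 1.1. Section 4, which is independent of Section 3, proves Theorem 1.2 and also recovers the twisted inclusion. Section 5 extends the method to $\mathrm{SU}(3)$ and poses a question.

## 2. Preliminaries

### 2.1. Conventions and notation

Let $\lambda$ be the left regular representation of a locally compact group $G$. The Fourier algebra $\mathrm A(G)$ consists of the functions
$$\omega_{\xi,\eta}(s)=\langle\lambda(s)\xi,\eta\rangle\qquad(\xi,\eta\in L^2(G)),$$
with norm $\|f\|=\inf\{\|\xi\|_2\|\eta\|_2:f=\omega_{\xi,\eta}\}$. It is a Banach algebra under pointwise multiplication, and complex conjugation is isometric on it [E]. An unlabelled norm of a function is always this norm.

Write $A=\mathrm A(G)$, and let $A$ act on $A^*$ by $(a\cdot\psi)(b)=\psi(ab)$. A bounded bilinear map $F:A\times A\to A^*$ is a *$2$-cocycle* if
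$$a\cdot F(b,c)-F(ab,c)+F(a,bc)-c\cdot F(a,b)=0,$$
and is *alternating* if $F(a,b)=-F(b,a)$. If $F$ obeys the Leibniz rule in each variable, then it is a cocycle, as one sees by expanding the two middle terms.

**Herz's restriction theorem** ([H]; see also [KL, §2.6]). *If $K$ is a closed subgroup of $G$, then restriction is a contractive homomorphism of $\mathrm A(G)$ onto $\mathrm A(K)$.*

A non-zero alternating $2$-cocycle $F$ on $\mathrm A(K)$ therefore pulls back to one on $\mathrm A(G)$, given by $(f_1,f_2,f_0)\mapsto F(f_1|_K,f_2|_K)(f_0|_K)$.

### 2.2. Fourier algebras of compact Lie groups

Let $K$ be a compact Lie group with Haar probability measure. For an irreducible unitary representation $\pi$ of dimension $d_\pi$, let $A_\pi$ be the space of functions $s\mapsto\operatorname{Tr}(\pi(s)B)$, where $B$ is a $d_\pi\times d_\pi$ matrix. The algebraic direct sum $\operatorname{Trig}(K)$ of these spaces is a dense subalgebra of $\mathrm A(K)$, closed under conjugation, and
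$$\Big\|\sum_\pi\operatorname{Tr}(\pi(\cdot)B_\pi)\Big\|=\sum_\pi\|B_\pi\|_1,\tag{2.1}$$
where $\|\cdot\|_1$ is the trace norm [HR, §34].

By Schur orthogonality, the spaces $A_\pi$ are mutually orthogonal in $L^2(K)$, and the inner product of $\operatorname{Tr}(\pi(\cdot)B)$ with $\operatorname{Tr}(\pi(\cdot)C)$ is $d_\pi^{-1}\operatorname{Tr}(BC^*)$. Since $|\operatorname{Tr}(BC^*)|\leq\|B\|_1\|C\|_1$, taking the inner product of $g$ with $\bar h$ gives
$$\Big|\int_Kgh\Big|\leq\frac{\|g\|\,\|h\|}{d_\pi}\qquad(g\in A_\pi,\ h\in\operatorname{Trig}(K)).\tag{2.2}$$

For $X$ in the Lie algebra, put $\partial_Xf(s)=\frac{d}{dt}f(s\exp tX)|_{t=0}$. On $A_\pi$ this operator replaces $B$ by $d\pi(X)B$. Hence
$$\partial_Xg\in A_\pi\quad\text{and}\quad\|\partial_Xg\|\leq\|d\pi(X)\|\,\|g\|\qquad(g\in A_\pi).\tag{2.3}$$

### 2.3. Representations of SO(4)

We use the following textbook facts [BtD, Chapters I–II].

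The group $\mathrm{SU}(2)$ has one irreducible representation $\sigma_p$ of each dimension $p\geq1$. For $Z=\operatorname{diag}(i,-i)$ we have $\|d\sigma_p(Z)\|=p-1$. By the Clebsch–Gordan rule, $\sigma_{p_0}\otimes\sigma_{p_1}\otimes\sigma_{p_2}$ can have a non-zero fixed vector only if each of $p_0,p_1,p_2$ is at most the sum of the other two.

The group $\mathrm{SO}(4)$ is the quotient of $\mathrm{SU}(2)\times\mathrm{SU}(2)$ by $\{\pm(I,I)\}$. Each of its irreducible representations is therefore an outer tensor product $\pi=\sigma_p\boxtimes\sigma_q$. Fix the elements $X=(Z,0)$ and $Y=(0,Z)$ of its Lie algebra. Then
$$d_\pi=pq,\qquad\|d\pi(X)\|\leq p,\qquad\|d\pi(Y)\|\leq q.\tag{2.4}$$

## 3. Constructing a 2-cocycle on A(SO(4))

Throughout this section $K=\mathrm{SO}(4)$.

**Proposition 3.1.** *For all $f_0,f_1,f_2\in\operatorname{Trig}(K)$,*
$$\Big|\int_Kf_0\,(\partial_Xf_1)(\partial_Yf_2)\Big|\leq4\,\|f_0\|\,\|f_1\|\,\|f_2\|.$$

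*Proof.* By (2.1) and trilinearity, we may assume that $f_i\in A_{\pi_i}$, where $\pi_i=\sigma_{p_i}\boxtimes\sigma_{q_i}$. Put $P=\max_ip_i$ and $Q=\max_iq_i$, and let
$$g_0=f_0,\qquad g_1=\partial_Xf_1,\qquad g_2=\partial_Yf_2.$$
By (2.3) and (2.4), $g_i\in A_{\pi_i}$ and $\prod_i\|g_i\|\leq PQ\prod_i\|f_i\|$.

We may assume that $\int_Kg_0g_1g_2\neq0$. The integrand is a linear combination of matrix entries of $\pi_0\otimes\pi_1\otimes\pi_2$, so this representation has a non-zero fixed vector. The same is then true of $\bigotimes_i\sigma_{p_i}$ and of $\bigotimes_i\sigma_{q_i}$.

By the Clebsch–Gordan rule, at most one index $i$ has $p_i<P/2$, and at most one has $q_i<Q/2$. There are three indices, so some index $k$ has neither property. Thus
$$d_{\pi_k}=p_kq_k\geq PQ/4.$$
Apply (2.2) with $g=g_k$, taking $h$ to be the product of the other two $g_i$. As the norm is submultiplicative,
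$$\Big|\int_Kg_0g_1g_2\Big|\leq\frac4{PQ}\prod_i\|g_i\|\leq4\prod_i\|f_i\|.\qquad\square$$

*Proof of Theorem 1.1.* For $f_0,f_1,f_2\in\operatorname{Trig}(K)$, define
$$\{f_1,f_2\}=(\partial_Xf_1)(\partial_Yf_2)-(\partial_Xf_2)(\partial_Yf_1),\qquad F(f_1,f_2)(f_0)=\int_Kf_0\,\{f_1,f_2\}.$$
By Proposition 3.1, $F$ extends to a bilinear map $\mathrm A(K)\times\mathrm A(K)\to\mathrm A(K)^*$ of norm at most $8$. The bracket is alternating and obeys the Leibniz rule in each variable. By continuity the same holds for $F$, so $F$ is an alternating $2$-cocycle.

To see that $F\neq0$, regard $X$ and $Y$ as linearly independent real $4\times4$ matrices. Choose linear functionals $f_1,f_2$ on $M_4(\mathbb R)$ with $f_1(X)=f_2(Y)=1$ and $f_1(Y)=f_2(X)=0$. Their restrictions to $K$ lie in $\operatorname{Trig}(K)$, and $J=\{f_1,f_2\}$ equals $1$ at the identity. Hence
$$F(f_1,f_2)(\bar J)=\int_K|J|^2>0.$$

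Finally, for $n\geq4$ the map $s\mapsto\operatorname{diag}(s,I_{n-4})$ embeds $K$ as a compact subgroup of each of $\mathrm{SU}(n)$, $\mathrm{SL}(n,\mathbb R)$ and $\mathrm{Isom}(\mathbb R^n)$. Pulling $F$ back by Herz's theorem completes the proof. $\square$

## 4. Constructing 2-cocycles on general products

### 4.1. Definitions and preliminaries

We need three more standard facts about Fourier algebras; see [E] or [KL].

1. $\mathrm A(G)^*$ is isometrically the group von Neumann algebra $\mathrm{VN}(G)$, with pairing $S(\omega_{\xi,\eta})=\langle S\xi,\eta\rangle$.
2. The compactly supported elements are dense in $\mathrm A(G)$. For each compact subset of $G$, some element of $\mathrm A(G)$ equals $1$ on that subset.
3. We have $\omega_{\xi,\eta}\otimes\omega_{\xi',\eta'}=\omega_{\xi\otimes\xi',\eta\otimes\eta'}$. Hence $\|a\otimes b\|\leq\|a\|\|b\|$, and the algebraic tensor product $\mathrm A(H)\otimes\mathrm A(L)$ is dense in $\mathrm A(H\times L)$.

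Write $\check f(s)=f(s^{-1})$. Since $\check\omega_{\xi,\eta}=\omega_{\bar\eta,\bar\xi}$, this *check map* is an isometric automorphism of $\mathrm A(G)$. Its adjoint is the transpose on $\mathrm{VN}(G)$.

A linear map $D:\mathrm A(H)\to\mathrm A(H)^*$ is *co-cb* if it is completely bounded when its domain carries the opposite operator space structure. Equivalently,
$$D(a)(c)=\psi(\check a\otimes c)\quad\text{for some }\psi\in\mathrm A(H\times H)^*.\tag{4.1}$$
Indeed, the transpose identifies $\mathrm{VN}(H)$ with its opposite, so $D$ is co-cb exactly when $a\mapsto D(\check a)$ is completely bounded. The completely bounded maps $\mathrm A(H)\to\mathrm A(H)^*$ are exactly those given by elements of $\mathrm A(H\times H)^*$ [ER, §§7.1–7.2].

The proof of Theorem 1.2 uses the hypothesis only in the form (4.1). By applying the check map of $H\times H$, we may also move the check in (4.1) from $a$ to $c$.

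### 4.2. A matrix inequality

The next lemma is a variant of Schur's test. In the subscripts, the pair before the comma labels the row, and the pair after it labels the column.

**Lemma 4.1.** *Let $(S_{jl,ik})$ and $(T_{jk,il})$ be finite matrices of operator norm at most $1$. Let $\alpha,\beta,\gamma,\delta$ be Euclidean unit vectors with non-negative entries. Then*
$$\sum_{i,j,k,l}\alpha_i\beta_j\gamma_k\delta_l\,|S_{jl,ik}|\,|T_{jk,il}|\leq1.$$

*Proof.* By the arithmetic–geometric mean inequality, each summand is at most
$$\tfrac14\Big(\alpha_i^2\gamma_k^2|S_{jl,ik}|^2+\beta_j^2\delta_l^2|S_{jl,ik}|^2+\alpha_i^2\delta_l^2|T_{jk,il}|^2+\beta_j^2\gamma_k^2|T_{jk,il}|^2\Big).$$
Every row and column of $S$ and $T$ has Euclidean norm at most $1$. So each of the four terms in the bracket has sum at most $1$. $\square$

**Proposition 4.2.** *Let $M,N,H,L$ be locally compact groups, and let $S\in\mathrm A(M\times H)^*$ and $T\in\mathrm A(N\times L)^*$. Define a bilinear form on $(\mathrm A(M)\otimes\mathrm A(N))\times(\mathrm A(H)\otimes\mathrm A(L))$ by*
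$$B(v\otimes w,a\otimes b)=S(v\otimes a)\,T(w\otimes\check b).$$
*Then $|B(u,f)|\leq\|S\|\,\|T\|\,\|u\|_{\mathrm A(M\times N)}\,\|f\|_{\mathrm A(H\times L)}$.*

*Proof.* We may assume $\|S\|=\|T\|=1$. First let $u=\omega_{\xi,\eta}$ and $f=\omega_{\zeta,\theta}$, where $\xi,\eta\in L^2(M)\otimes L^2(N)$ and $\zeta,\theta\in L^2(H)\otimes L^2(L)$ are unit vectors in the algebraic tensor products. Take their Schmidt (singular value) decompositions
$$\begin{aligned}\xi&=\sum_i\alpha_i\,\xi_i\otimes\xi_i',&\eta&=\sum_j\beta_j\,\eta_j\otimes\eta_j',\\ \zeta&=\sum_k\gamma_k\,\zeta_k\otimes\zeta_k',&\theta&=\sum_l\delta_l\,\theta_l\otimes\theta_l'.\end{aligned}\tag{4.2}$$
Each of the eight families of vectors is orthonormal, and $\alpha,\beta,\gamma,\delta$ are as in Lemma 4.1. Expanding gives
$$B(u,f)=\sum_{i,j,k,l}\alpha_i\beta_j\gamma_k\delta_l\,S_{jl,ik}\,T_{jk,il},$$
where
$$S_{jl,ik}=\langle S(\xi_i\otimes\zeta_k),\eta_j\otimes\theta_l\rangle,\qquad T_{jk,il}=\langle T(\xi_i'\otimes\overline{\theta_l'}),\eta_j'\otimes\overline{\zeta_k'}\rangle.$$
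These are matrices of contractions with respect to orthonormal families, so $|B(u,f)|\leq1$ by Lemma 4.1.

Now keep $f$ of this special form. The functional $B(\cdot,f)$ is a finite sum of products of bounded functionals, so it is given by an operator in $\mathrm{VN}(M)\otimes\mathrm{VN}(N)\subseteq\mathrm{VN}(M\times N)$. The vectors $\xi,\eta$ above are dense in the unit sphere, so this operator is a contraction. Thus $|B(u,f)|\leq\|u\|$ for every $u\in\mathrm A(M)\otimes\mathrm A(N)$. Fixing any such $u$ and repeating the argument for $B(u,\cdot)$ gives the result. $\square$

### 4.3. The cocycle

*Proof of Theorem 1.2.* By (4.1), there are bounded functionals $\psi_H$ and $\psi_L$ with
$$D_H(a)(c)=\psi_H(\check a\otimes c),\qquad D_L(b)(d)=\psi_L(b\otimes\check d).$$
Compose them with restriction to the closed subgroups $\{(s,t,t)\}\subseteq H^3$ and $\{(t,s,t)\}\subseteq L^3$. This gives $S\in\mathrm A(H^3)^*$ and $T\in\mathrm A(L^3)^*$ with
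$$S(a_1\otimes a_2\otimes a_0)=\psi_H(a_1\otimes a_2a_0),\qquad T(b_1\otimes b_2\otimes b_0)=\psi_L(b_2\otimes b_1b_0).$$

Apply Proposition 4.2 with $M=H^2$ and $N=L^2$, identifying $M\times N$ with $(H\times L)^2$. It shows that
$$\Phi(f_1,f_2,f_0)=B(\check f_1\otimes f_2,\,f_0)$$
extends to a bounded trilinear form on $\mathrm A(H\times L)$. On elementary tensors $f_i=a_i\otimes b_i$,
$$\Phi(f_1,f_2,f_0)=S(\check a_1\otimes a_2\otimes a_0)\,T(\check b_1\otimes b_2\otimes\check b_0)=D_H(a_1)(a_2a_0)\;D_L(b_2)(b_1b_0).$$
Therefore $F(f_1,f_2)(f_0)=\Phi(f_1,f_2,f_0)-\Phi(f_2,f_1,f_0)$ is a bounded alternating map given by the formula in the theorem. Since $D_H$ and $D_L$ are derivations, $F$ obeys the Leibniz rule in each variable on elementary tensors, and hence everywhere. So $F$ is a cocycle.

To see that $F\neq0$, choose compactly supported $a,a_0\in\mathrm A(H)$ and $b,b_0\in\mathrm A(L)$ with $D_H(a)(a_0)\neq0$ and $D_L(b)(b_0)\neq0$. Choose $e\in\mathrm A(H)$ and $e'\in\mathrm A(L)$ with $ea=a$, $ea_0=a_0$ and $e'b_0=b_0$. The identity
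$$D_H(ea)(a_0)=D_H(a)(ea_0)+D_H(e)(aa_0)$$
forces $D_H(e)(aa_0)=0$. Hence
$$F(a\otimes e',e\otimes b)(a_0\otimes b_0)=D_H(a)(a_0)\,D_L(b)(b_0)\neq0.$$
The last assertion of the theorem follows from Herz's theorem. $\square$

**Remark 4.3** (The twisted inclusion). Lemma 4.1 also yields [C2, Theorem 1.2]. Let $V\subseteq B(E)$ and $W\subseteq B(E')$ be operator spaces, and let $\top$ be the transpose for a fixed conjugation on $E'$. The assertion is that the operator norm of $(\mathrm{id}\otimes\top)(w)$ is at most the operator space projective norm of $w\in V\otimes W$.

If the latter norm is less than $1$, then by definition $w=\eta^*(x\otimes y)\xi$, for contractions $x\in M_r(V)$, $y\in M_s(W)$ and unit vectors $\xi,\eta\in\mathbb C^r\otimes\mathbb C^s$. Take unit vectors $\zeta,\theta$ in the algebraic tensor product $E\otimes E'$, and decompose all four vectors as in (4.2). The matrices with entries $x_{ji}=\eta_j^*x\xi_i$ and $y_{ji}=(\eta_j')^*y\xi_i'$ are contractions, and
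$$\langle(\mathrm{id}\otimes\top)(w)\zeta,\theta\rangle=\sum_{i,j,k,l}\alpha_i\beta_j\gamma_k\delta_l\,\langle x_{ji}\zeta_k,\theta_l\rangle\,\langle y_{ji}\overline{\theta_l'},\overline{\zeta_k'}\rangle.$$
This has modulus at most $1$ by Lemma 4.1.

## 5. Avenues for further work

Question 1 of [C2] asks whether Theorem 1.1 extends to $n=2$ or $n=3$. The method of Section 3 settles one of these cases.

**Proposition 5.1.** *There is a non-zero, bounded, alternating $2$-cocycle on $\mathrm A(\mathrm{SU}(3))$.*

*Proof.* Choose linearly independent $X,Y\in\mathfrak{su}(3)$ of operator norm $1$. The irreducible representation $\pi$ of highest weight $(p,q)$ occurs in $(\mathbb C^3)^{\otimes p}\otimes(\overline{\mathbb C^3})^{\otimes q}$, so $\|d\pi(X)\|$ and $\|d\pi(Y)\|$ are at most $p+q$. Weyl's dimension formula gives
$$2d_\pi=(p+1)(q+1)(p+q+2)\geq(p+q)^2.$$
Hence $\|d\pi_1(X)\|\,\|d\pi_2(Y)\|\leq2\max(d_{\pi_1},d_{\pi_2})$ for all irreducible $\pi_1,\pi_2$. Applying (2.2) to the factor of larger dimension, together with (2.1) and (2.3), gives the estimate of Proposition 3.1 with constant $2$. The rest of Section 3 applies, using real-linear functionals on $M_3(\mathbb C)$ to show that $F\neq0$. $\square$

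Choi and Ghandehari have reported on further work on homological invariants of Fourier algebras [CG2]. We have seen only the opening of that report, and make no claim of priority for Proposition 5.1.

The pigeonhole step is special to degree $2$: two pairs chosen from three indices must meet, whereas two pairs chosen from four need not. Our argument therefore does not answer the following.

**Question.** Does the alternating product of Johnson's derivations in the three factors define a bounded $3$-cocycle on $\mathrm A(\mathrm{SU}(2)^3)$?
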